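\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[KMS states of random walks]{KMS states of random walks: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Martin kernels of a transient random walk on a group $\Gamma$ define a flow on $C(\partial_M\Gamma)\rtimes_r\Gamma$. Christensen and Thomsen determined its KMS states when the Poisson boundary is trivial and when $\Gamma$ is a torsion free non-elementary hyperbolic group. We give a short proof of their results. It does not use the identification of the Martin boundary with the Gromov boundary, the theory of stationary measures on the Gromov boundary, or the description of KMS states by fields of traces. The hyperbolic case rests on Ancona's inequality, which we prove by summing one geometric series.
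\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to show that the description, due to Christensen and Thomsen \cite{CT}, of the equilibrium states associated with a random walk on a group can be derived in a few pages from textbook facts.

Let $\mu$ be a probability measure on a finitely generated group $\Gamma$, with support generating $\Gamma$ as a semigroup, and suppose that the corresponding random walk is transient. The group acts on the Martin boundary $\partial_M\Gamma$, and the Martin kernel $K:\Gamma\times\partial_M\Gamma\to(0,\infty)$ is a cocycle for this action. The formula
$$
\alpha^\mu_t(fU_g)\ =\ fU_gK(g^{-1},\cdot)^{-it}
$$
therefore defines a flow on $C(\partial_M\Gamma)\rtimes_r\Gamma$.

The results of \cite{CT} on the KMS states of this flow hold under a moment condition, \eqref{moment} below, which every finitely supported $\mu$ satisfies. Call $\xi_0\in\partial_M\Gamma$ a spine if $K(\cdot,\xi_0)=1$. For $\beta\notin\{0,1\}$ there are $\beta$-KMS states exactly when there is a spine, and they are then parametrized by the tracial states of $C^*_r(\Gamma)$. If the Poisson boundary is trivial, a spine exists and the parametrization extends to $\beta=1$. If $\Gamma$ is torsion free and non-elementary hyperbolic and $\mu$ has finite support, there is exactly one KMS state, and it occurs at $\beta=1$. These are Proposition 6.1 with Corollary 5.9, Theorem 6.3 and Theorem 7.2 of \cite{CT}. We prove them, under the same hypotheses, as Corollary \ref{spectrum}, Theorem \ref{liouville} and Theorem \ref{hyperbolic}. The examples in the last section of \cite{CT} are not treated here.

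The proofs in \cite{CT} rely on four substantial theorems: Neshveyev's description of KMS states on groupoid algebras \cite{N}; the theorem of Breuillard, Kalantar, Kennedy and Ozawa that traces on $C^*_r(\Gamma)$ are supported on the amenable radical \cite{BKKO}; Ancona's identification of $\partial_M\Gamma$ with the Gromov boundary \cite{A}; and Woess' theorem that the Gromov boundary carries a unique stationary measure, which has no atoms. We use none of them. The first two are replaced by the Cauchy--Schwarz inequality and evaluation at the spine. The last two are replaced by Ancona's inequality for the Green kernel, which we prove in full and apply directly on the Martin boundary. Beyond the basic properties of reduced crossed products we quote only the classical boundary theory of Markov chains (Theorem \ref{martin}), Kesten's amenability criterion, and the standard facts on hyperbolic groups listed at the start of Section \ref{sec:hyp}.

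Several proofs of Ancona's inequality are known. The original one is potential theoretic; see \cite{A} and \S27 of \cite{Wo1}. Gou\"ezel and Lalley \cite{GL,Go} apply recursively an estimate for paths avoiding a ball, and Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} work with Floyd distances at a sequence of scales. Closest to our argument is the path surgery of Mathieu and Sisto \cite{MS}, refined by Cordes, Dussaule and Gekhtman \cite{CDG}, in which an excursion away from a geodesic is replaced by a path following the geodesic. The idea that the spectral gap makes a long detour cost more than the Harnack inequality loses comes from this literature. Our contribution is the choice of the detour in Lemma \ref{detour}. It involves no geodesic and is verified from the four-point inequality alone, after which neither recursion nor surgery is needed.

\section{Cocycle flows on crossed products}\label{sec:flows}

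Let a countable group $\Gamma$ act on a compact metric space $X$. We write $U_g$ for the canonical unitaries in $C(X)\rtimes_r\Gamma$, so that $U_gfU_g^*=f\circ g^{-1}$, and $Q$ for the canonical conditional expectation onto $C(X)$. Let $K_g:X\to(0,\infty)$, $g\in\Gamma$, be continuous functions with
\begin{equation}\label{cocycle}
K_{gg'}(\xi)\ =\ K_g(\xi)\,K_{g'}(g^{-1}\xi).
\end{equation}
In particular $K_e=1$ and
\begin{equation}\label{inverse}
K_g(\xi)\,K_{g^{-1}}(g^{-1}\xi)\ =\ 1 .
\end{equation}
They determine a flow $\alpha$ on $C(X)\rtimes_r\Gamma$ by
$$
\alpha_t(fU_g)\ =\ fU_gK_{g^{-1}}^{-it}\ =\ fK_g^{it}U_g .
$$
For $\beta\in\mathbb R$, a state $\omega$ is a $\beta$-KMS state when $\omega(ab)=\omega(b\alpha_{i\beta}(a))$ for all $a,b$ of the form $fU_g$, cf.\ \cite{BR}. By the \emph{measure of} a state $\omega$ we mean the probability measure $m$ on $X$ representing $\omega|_{C(X)}$. The Cauchy--Schwarz inequality gives
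\begin{equation}\label{CS}
|\omega(fU_g)|^2\ \le\ \int_X|f|^2\dd m .
\end{equation}
A Borel probability measure $m$ on $X$ is \emph{$K^\beta$-conformal} when
\begin{equation}\label{conformal}
m(g^{-1}B)\ =\ \int_BK_g^\beta\dd m
\end{equation}
for all $g\in\Gamma$ and all Borel sets $B$, or equivalently when $\int f\circ g\dd m=\int fK_g^\beta\dd m$ for all $g\in\Gamma$ and $f\in C(X)$. For $\beta=1$ we say $K$-conformal.

The first two lemmas are standard and go back to Renault \cite{R}; we include the short proofs.

\begin{lemma}\label{measure}
The measure of a $\beta$-KMS state is $K^\beta$-conformal. If $m$ is $K^\beta$-conformal, then $\omega_m(a)=\int Q(a)\dd m$ defines a $\beta$-KMS state.
\end{lemma}

\begin{proof}
For $a=U_{g^{-1}}$ and $b=fU_g$ we have $ab=f\circ g$ and $b\alpha_{i\beta}(a)=fK_g^\beta$, which gives the first statement. For the second, let $a=fU_g$ and $b=f'U_{g'}$. Unless $g'=g^{-1}$, both $ab$ and $b\alpha_{i\beta}(a)$ are annihilated by $Q$. If $g'=g^{-1}$, then $ab=F$ and $b\alpha_{i\beta}(a)=(FK_g^{-\beta})\circ g$, where $F=f\cdot(f'\circ g^{-1})$. These two functions have the same $m$-integral.
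\end{proof}

\begin{lemma}\label{free}
Let $\omega$ be a $\beta$-KMS state with measure $m$. If the set $\Fix(g)=\{\xi:g\xi=\xi\}$ is $m$-null for every $g\ne e$, then $\omega=\omega_m$.
\end{lemma}

\begin{proof}
Fix $g\neq e$. By \eqref{CS} there is $\varphi\in L^2(m)$ with $\omega(fU_g)=\int f\varphi\dd m$ for all $f\in C(X)$. Every $f'\in C(X)$ is fixed by $\alpha$, so $\omega(f'fU_g)=\omega(fU_gf')$ for all $f$. This says that $(f'-f'\circ g^{-1})\varphi=0$ almost everywhere. Letting $f'$ run through a countable dense subset of $C(X)$, we see that $\varphi=0$ almost everywhere outside $\Fix(g)$. Hence $\omega(fU_g)=0$.
\end{proof}

\begin{lemma}\label{point}
Suppose that $g\xi_0=\xi_0$ and $K_g(\xi_0)=1$ for all $g\in\Gamma$. For every $\beta\in\mathbb R$ the formula
\begin{equation}\label{omegatau}
\omega_\tau(fU_g)\ =\ f(\xi_0)\,\tau(U_g)
\end{equation}
defines an affine homeomorphism $\tau\mapsto\omega_\tau$ from the tracial state space $T(C^*_r(\Gamma))$ onto the set of $\beta$-KMS states with measure $\delta_{\xi_0}$.
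\end{lemma}

\begin{proof}
Evaluation at $\xi_0$ is an equivariant $*$-homomorphism $C(X)\to\mathbb C$, so it induces a $*$-homomorphism of reduced crossed products
$$
\pi:C(X)\rtimes_r\Gamma\to C^*_r(\Gamma),\qquad \pi(fU_g)=f(\xi_0)U_g ,
$$
which is the identity on the subalgebra $C^*_r(\Gamma)$. If a state $\omega$ has measure $\delta_{\xi_0}$, then \eqref{CS} applied to $f-f(\xi_0)$ shows that $\omega=\omega|_{C^*_r(\Gamma)}\circ\pi$. Thus $\tau\mapsto\tau\circ\pi$ is an affine homeomorphism from the states of $C^*_r(\Gamma)$ onto the states with measure $\delta_{\xi_0}$, with restriction as its inverse. Since $\pi(\alpha_{i\beta}(fU_g))=\pi(fU_g)$, the state $\tau\circ\pi$ is $\beta$-KMS if and only if $\tau$ is a trace.
\end{proof}

\section{The flow of a random walk}

From now on $\Gamma$ has a finite symmetric generating set $S\not\ni e$, with word metric $d$ and $|x|=d(e,x)$, and $\mu$ is a probability measure whose support generates $\Gamma$ as a semigroup. The random walk steps from $x$ to $y$ with probability $\mu(x^{-1}y)$, and $\mu^n_{x,y}$ is its $n$-step transition probability. We assume that the Green kernel $G(x,y)=\sum_{n\ge0}\mu^n_{x,y}$ is finite. It is positive and satisfies $G(gx,gy)=G(x,y)$.

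A function $h$ on $\Gamma$ is harmonic if $\sum_s\mu(s)h(xs)=h(x)$ for all $x$, and superharmonic if $\le$ holds. The function $G(\cdot,z)$ is superharmonic, with equality at every $x\neq z$. The walk started at $x$ visits $y$ with probability $G(x,y)/G(e,e)$, and stopping it at the first visit gives
\begin{equation}\label{stop}
G(x,y)\,h(y)\ \le\ G(e,e)\,h(x)
\end{equation}
for every superharmonic $h\ge0$. In particular $G(x,y)G(y,z)\le G(e,e)G(x,z)$. Put $C=\max_{s\in S}G(e,e)/G(e,s)\geq 1$. Applying the last inequality one edge at a time, we get the Harnack inequalities
\begin{equation}\label{harnack}
G(x,z)\le C^{d(x,y)}G(y,z),\qquad G(z,x)\le C^{d(x,y)}G(z,y).
\end{equation}
Our standing assumption is that
\begin{equation}\label{moment}
\sum_{s\in\Gamma}\mu(s)\,C^{|s|}\ <\ \infty .
\end{equation}
In \cite{CT} this is assumed for some constant satisfying the first inequality in \eqref{harnack}. Taking $x=z\in S$ and $y=e$ shows that $C$ is the least such constant, so no generality is lost.

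The Martin compactification is the smallest compactification of $\Gamma$ to which all the functions $y\mapsto K(g,y)=G(g,y)/G(e,y)$ extend continuously. Its boundary $\partial_M\Gamma$ is a compact metric $\Gamma$-space whose points are separated by the positive functions $K_g=K(g,\cdot)$. The invariance of $G$ gives \eqref{cocycle}, and $\alpha^\mu$ is the resulting flow from Section \ref{sec:flows}.

\begin{lemma}\label{harmonic}
$K(\cdot,\xi)$ is harmonic for every $\xi\in\partial_M\Gamma$.
\end{lemma}

\begin{proof}
For $y\in\Gamma\setminus\{g\}$ we have $\sum_s\mu(s)K(gs,y)=K(g,y)$, and $K(gs,y)\le C^{|g|+|s|}$ by \eqref{harnack}. Let $y\to\xi$ and use dominated convergence, as in \cite{CT}.
\end{proof}

The minimal boundary $\partial_m\Gamma$ consists of those $\xi$ for which every harmonic $h$ with $0\le h\le K(\cdot,\xi)$ is a multiple of $K(\cdot,\xi)$. The walk started at $e$ converges almost surely to a point of $\partial_M\Gamma$, and the distribution $\nu$ of the limit is the harmonic measure. The following holds for every transient random walk; see Chapter 7 of \cite{Wo2}, in particular Theorems 7.42, 7.53 and 7.61.

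\begin{thm}\label{martin}\leavevmode
\begin{itemize}
\item[a)] $\nu$ is $K$-conformal.
\item[b)] $\nu$ is the unique Borel probability measure $m$ concentrated on $\partial_m\Gamma$ such that $\int K_g\dd m=1$ for all $g\in\Gamma$.
\item[c)] Every bounded harmonic function has the form $g\mapsto\int K_g\varphi\dd\nu$ for some $\varphi\in L^\infty(\nu)$.
\end{itemize}
\end{thm}

\section{Conformal measures and spines}

Following \cite{CT}, a \emph{spine} is a point $\xi_0\in\partial_M\Gamma$ with $K_g(\xi_0)=1$ for all $g$. There is at most one, since the $K_g$ separate points. By \eqref{cocycle} a translate of a spine is a spine, so a spine is fixed by $\Gamma$ and Lemma \ref{point} applies to it.

\begin{lemma}\label{invariant}
Let $\beta\ne0$. A $K^\beta$-conformal measure $m$ which is $\Gamma$-invariant is the Dirac measure at a spine.
\end{lemma}

\begin{proof}
By \eqref{conformal}, $K_g=1$ almost everywhere for each of the countably many $g\in\Gamma$. So $m$-almost every point is a spine.
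\end{proof}

The next proof is a compressed form of the convexity argument in Proposition 5.8 of \cite{CT}.

\begin{prop}\label{convex}
If $\beta\notin\{0,1\}$, every $K^\beta$-conformal measure $m$ is the Dirac measure at a spine.
\end{prop}

\begin{proof}
The function
$$
\psi(t)\ =\ \frac{t^\beta-1-\beta(t-1)}{\beta(\beta-1)},\qquad t>0,
$$
satisfies $\psi(1)=\psi'(1)=0$ and $\psi''>0$, so $\psi(t)>0$ for $t\neq1$. We have $\int K_s^\beta\dd m=1$ by \eqref{conformal} and $\sum_s\mu(s)K_s=1$ by Lemma \ref{harmonic}. Hence
$$
\sum_s\mu(s)\int\psi(K_s)\dd m\ =\ 0 ,
$$
and $K_s=1$ almost everywhere for each $s\in\supp\mu$. By \eqref{conformal} the measure $m$ is invariant under these $s$, and so under $\Gamma$. Apply Lemma \ref{invariant}.
\end{proof}

\begin{cor}\label{spectrum}
Assume \eqref{moment}. If there is a spine $\xi_0$, then $\alpha^\mu$ has $\beta$-KMS states for all $\beta\in\mathbb R$, and for $\beta\notin\{0,1\}$ the map $\tau\mapsto\omega_\tau$ of \eqref{omegatau} is an affine homeomorphism from $T(C^*_r(\Gamma))$ onto the simplex of $\beta$-KMS states. If there is no spine, the set of $\beta$ for which there is a $\beta$-KMS state is $\{1\}$ or $\{0,1\}$.
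\end{cor}

\begin{proof}
Combine Proposition \ref{convex} with Lemmas \ref{measure} and \ref{point}. The canonical trace shows that $T(C^*_r(\Gamma))\ne\emptyset$, and $\omega_\nu$ is a $1$-KMS state by Theorem \ref{martin} a).
\end{proof}

\section{Walks with trivial Poisson boundary}

The Poisson boundary is trivial when $\nu$ is concentrated on one point.

\begin{thm}\label{liouville}
Assume \eqref{moment} and that $\nu=\delta_{\xi_0}$. For every $\beta\neq0$ the formula $\omega_\tau(fU_g)=f(\xi_0)\tau(U_g)$ defines an affine homeomorphism from $T(C^*_r(\Gamma))$ onto the simplex of $\beta$-KMS states for $\alpha^\mu$ on $C(\partial_M\Gamma)\rtimes_r\Gamma$.
\end{thm}

\begin{proof}
Since $K_g(\xi_0)=\int K_g\dd\nu=1$, the point $\xi_0$ is a spine, and by Theorem \ref{martin} c) all bounded harmonic functions are constant. By Corollary \ref{spectrum} only $\beta=1$ remains. Let $m$ be $K$-conformal. For every Borel set $B$ the function $g\mapsto m(g^{-1}B)=\int_BK_g\dd m$ is bounded, and it is harmonic by Lemma \ref{harmonic}. It is therefore constant, so $m$ is invariant and $m=\delta_{\xi_0}$ by Lemma \ref{invariant}. Lemmas \ref{measure} and \ref{point} complete the proof.
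\end{proof}

\section{Walks on non-elementary hyperbolic groups}\label{sec:hyp}

In this section $\Gamma$ is non-elementary hyperbolic and $\mu$ has finite support. We do not assume that $\mu$ is symmetric. Put
$$
\gp xy_z\ =\ \tfrac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr),\qquad \gp xy=\gp xy_e .
$$
Hyperbolicity means that there is $\delta>0$ such that
\begin{equation}\label{four}
\gp xy_z\ \ge\ \min\bigl\{\gp xw_z,\ \gp wy_z\bigr\}-\delta
\end{equation}
for all $x,y,z,w\in\Gamma$. Call two elements $g,g'$ of infinite order \emph{transverse} when $\sup_{n\ge1}\gp{g^n}{g'^{\,n}}<\infty$, that is, when their positive powers converge to different points of the Gromov boundary. We need three standard facts, for which we refer to Chapter 8 of \cite{GH}.
\begin{itemize}
\item[(H1)] $\Gamma$ contains a free group of rank two, and so is not amenable.
\item[(H2)] If $g$ has infinite order, then $g$ and $g^{-1}$ are transverse.
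\item[(H3)] There are $a,b\in\Gamma$ of infinite order such that $a,a^{-1},b,b^{-1}$ are pairwise transverse.
\end{itemize}
We also use Kesten's criterion \cite{K}: if the support of a symmetric probability measure generates a non-amenable group, then its transition operator on $\ell^2$ has norm less than $1$.

The first lemma says that a path whose endpoints have small Gromov product has a subpath whose ends are close to $e$, compared with the number of steps between them.

\begin{lemma}\label{detour}
Let $L,M$ be positive integers and let $x_0,\dots,x_N\in\Gamma$ satisfy $d(x_{j-1},x_j)\le L$ for $1\le j\le N$. There are indices $p,q$ such that
$$
|x_p|\ \le\ |x_q|\ \le\ \frac\delta M|q-p|+\gp{x_0}{x_N}+ML+2\delta .
$$
\end{lemma}

\begin{proof}
Choose $p$ minimizing $|x_p|$. Let $c$ be the minimum over $j$ of $|x_j|-\frac\delta M|j-p|$, attained at $j=q$. We must show that $\gp{x_0}{x_N}\ge c-ML-2\delta$. Set $t_j=c+\frac\delta M|j-p|-ML$. When $|k-j|\le M$, the triangle inequality gives
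\begin{equation}\label{near}
\gp{x_j}{x_k}\ \ge\ |x_j|-d(x_j,x_k)\ \ge\ t_j .
\end{equation}
We claim that $\gp{x_j}{x_N}\ge t_j-\delta$ for $p\le j\le N$, and argue by downward induction on $j$. If $N-j\le M$, the claim follows from \eqref{near}. Otherwise $\gp{x_j}{x_{j+M}}\ge t_j$ by \eqref{near}, and $\gp{x_{j+M}}{x_N}\ge t_{j+M}-\delta=t_j$ by induction, so the claim follows from \eqref{four}.

In particular $\gp{x_p}{x_N}\ge c-ML-\delta$. Reversing the path gives the same bound for $\gp{x_0}{x_p}$, and one more application of \eqref{four} finishes the proof.
\end{proof}

The second assertion of the next proposition is Ancona's inequality.

\begin{prop}\label{ancona}
$G(x,e)\to0$ as $|x|\to\infty$. For every $r\ge0$ there is a constant $A_r$ such that
$$
G(x,y)\ \le\ A_r\,G(x,z)\,G(z,y)\qquad\text{whenever }\gp xy_z\le r .
$$
\end{prop}

\begin{proof}
Averaging $\mu$ with the Dirac measure at $e$ only multiplies $G$ by $2$, so we may assume that $\mu(e)>0$. Let $P$ be the transition operator on $\ell^2(\Gamma)$. Then $P^*P$ is the transition operator of a symmetric probability measure whose support contains $\supp\mu$. By (H1) and Kesten's criterion $\rho=\|P\|<1$, and $\mu^n_{u,w}\le\rho^n$ for all $u,w$ and $n$. With $L=\max\{|s|:s\in\supp\mu\}$ we get $G(x,e)\le\sum_{n\ge|x|/L}\rho^n$, which proves the first assertion.

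For the second we may take $z=e$. Put $\Lambda=C(1+\#S)$, so that $\sum_{|u|\le R}C^{|u|}\le\Lambda^R$ for all $R\ge0$. Choose an integer $M\geq 1$ with $\rho\Lambda^{2\delta/M}<1$, and set
$$
R_n\ =\ \frac{\delta n}M+r+ML+2\delta .
$$
The number $G(x,y)$ is the sum, over all finite paths from $x$ to $y$, of the product of the transition probabilities along the path. By Lemma \ref{detour}, each contributing path is the concatenation of a path from $x$ to $u$, a path of $n\ge0$ steps from $u$ to $w$, and a path from $w$ to $y$, for some $n,u,w$ with $|u|,|w|\le R_n$. Together with \eqref{harnack} this gives
\begin{align*}
G(x,y)\ &\le\ \sum_{n=0}^\infty\ \sum_{|u|,|w|\le R_n}G(x,u)\,\mu^n_{u,w}\,G(w,y)\\
&\le\ G(x,e)\,G(e,y)\sum_{n=0}^\infty\rho^n\Lambda^{2R_n}.
\end{align*}
The last series is geometric with ratio $\rho\Lambda^{2\delta/M}<1$, and its sum is the required $A_r$.
\end{proof}

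We draw two consequences. The proof of the first is a variant of the classical passage from Ancona's inequality to minimality, cf.\ \cite{A} and \S27 of \cite{Wo1}.

\begin{lemma}\label{minimal}
$\partial_m\Gamma=\partial_M\Gamma$.
\end{lemma}

\begin{proof}
Let $\xi\in\partial_M\Gamma$. Choose $y_n\in\Gamma$ converging to $\xi$, and geodesics from $e$ to $y_n$. After passing to a diagonal subsequence we may assume that, for each $k$, the vertex at distance $k$ from $e$ on these geodesics is the same element $z_k$ for all large $n$.

Let $g\in\Gamma$ and $k>|g|+\delta$. For large $n$ we have $\gp e{y_n}_{z_k}=0$, while $\gp eg_{z_k}\ge k-|g|>\delta$. So $\gp g{y_n}_{z_k}\le\delta$ by \eqref{four}. Apply Proposition \ref{ancona} to $g,y_n,z_k$, divide by $G(e,y_n)$ and let $n\to\infty$ to get
$$
K(g,\xi)\ \le\ A_\delta\,G(g,z_k)\,K(z_k,\xi).
$$
If $u\ge0$ is a function such that $uK(\cdot,\xi)$ is harmonic, this inequality and \eqref{stop} yield $u(z_k)\le A_\delta G(e,e)u(g)$. Since $g$ was arbitrary,
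\begin{equation}\label{inf}
\limsup_{k\to\infty}u(z_k)\ \le\ A_\delta\,G(e,e)\inf u .
\end{equation}

Now let $h=vK(\cdot,\xi)$ be harmonic with $0\le v\le1$. By Lemma \ref{harmonic} we can apply \eqref{inf} to $u=v-\inf v$ and to $u=\sup v-v$. Both have infimum $0$, so both tend to $0$ along $(z_k)$. Their sum is the constant $\sup v-\inf v$, which must therefore be $0$. Thus $h$ is a multiple of $K(\cdot,\xi)$.
\end{proof}

For $x\in\Gamma$ put
$$
E(x)\ =\ \{\xi\in\partial_M\Gamma:\ K(x,\xi)\ge1\}.
$$

\begin{lemma}\label{disjoint}
If $g$ and $g'$ are transverse, then $E(g^n)\cap E(g'^{\,n})=\emptyset$ for all large $n$.
\end{lemma}

\begin{proof}
Let $r=\delta+\sup_n\gp{g^n}{g'^{\,n}}$. For every $y\in\Gamma$, at least one of $\gp{g^n}y$ and $\gp{g'^{\,n}}y$ is at most $r$, by \eqref{four}. Proposition \ref{ancona} with $z=e$ gives
$$
\min\bigl\{K(g^n,y),\,K(g'^{\,n},y)\bigr\}\ \le\ A_r\max\bigl\{G(g^n,e),\,G(g'^{\,n},e)\bigr\}.
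$$
By continuity this also holds for $y\in\partial_M\Gamma$. The right-hand side does not depend on $y$, and it tends to $0$ because $g$ and $g'$ have infinite order.
\end{proof}

\begin{thm}\label{hyperbolic}
Let $\Gamma$ be a torsion free non-elementary hyperbolic group and let $\mu$ be a finitely supported probability measure whose support generates $\Gamma$ as a semigroup. The flow $\alpha^\mu$ on $C(\partial_M\Gamma)\rtimes_r\Gamma$ has a $\beta$-KMS state if and only if $\beta=1$, and the only $1$-KMS state is
$$
\omega_\nu(x)\ =\ \int_{\partial_M\Gamma}Q(x)\dd\nu,\qquad x\in C(\partial_M\Gamma)\rtimes_r\Gamma .
$$
\end{thm}

\begin{proof}
We know from Lemma \ref{measure} and Theorem \ref{martin} a) that $\omega_\nu$ is a $1$-KMS state. Let $\omega$ be any $\beta$-KMS state and $m$ its measure, which is $K^\beta$-conformal.

By (H3) and Lemma \ref{disjoint} there is an $n$ such that the four sets $E(a^{\pm n})$, $E(b^{\pm n})$ are pairwise disjoint. A spine would lie in all of them, so there is none, and $\beta\in\{0,1\}$ by Proposition \ref{convex}. It follows from \eqref{inverse} that $\partial_M\Gamma=E(g)\cup gE(g^{-1})$ for every $g\in\Gamma$. If $\beta=0$, then $m$ is invariant, so $m(E(g))+m(E(g^{-1}))\ge1$ for every $g$, and the four disjoint sets have total measure at least $2$. This is impossible, so $\beta=1$.

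Then $\int K_g\dd m=1$ for all $g$, and $m=\nu$ by Lemma \ref{minimal} and Theorem \ref{martin} b).

Finally let $g\neq e$. Every Borel set $B\subseteq\Fix(g)$ is invariant under $g$, so \eqref{conformal} gives $\nu(B)=\int_BK_{g^k}\dd\nu$ for all $k\in\mathbb Z$. Hence $K_{g^k}=1$ almost everywhere on $\Fix(g)$, and up to a null set
$$
\Fix(g)\ \subseteq\ E(g^k)\cap E(g^{-k}).
$$
Since $\Gamma$ is torsion free, (H2) and Lemma \ref{disjoint} show that this intersection is empty for large $k$. Thus $\nu(\Fix(g))=0$, and $\omega=\omega_\nu$ by Lemma \ref{free}.
\end{proof}

The absence of torsion was used only in the last paragraph. As observed in \cite{CT}, it cannot be dropped there: the product of a free group with a non-trivial finite group has more than one $1$-KMS state.

\end{document}
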